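# Partial vertex covers and maximum cuts in proper interval graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most classical optimisation problems are easy on proper interval graphs. Two have long resisted classification on this class: Partial Vertex Cover, which is equivalent to finding a sparsest subgraph with a given number of vertices, and Max-Cut.

We show that neither problem can be solved in polynomial time on proper interval graphs unless FPT = W[1]. Under the Exponential Time Hypothesis, neither can be solved on $n$-vertex proper interval graphs in time $n^{O((\log n)^c)}$, for some $c>0$. Max-Cut is moreover W[1]-hard on connected proper interval graphs when parameterised by the independence number. One step of the reductions resembles a technique from the study of graphs with at most two moplexes, in which a graph is padded with cliques having nested neighbourhoods.

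## 1 Introduction

A *proper interval graph* is the intersection graph of a family of intervals none of which contains another. These graphs have a rigid linear structure, which usually leads to simple algorithms. Problems that count the edges inside or across a vertex partition are a notable exception.

In Partial Vertex Cover we choose a given number of vertices so as to cover as many edges as possible. Passing to the unchosen vertices gives Sparsest Subgraph, in which a given number of vertices should induce as few edges as possible. These problems are NP-hard on bipartite graphs [2, 16]. Watrigant, Bougeret and Giroudeau [18] proved NP-hardness on chordal graphs and gave an approximation scheme for the sparsest subgraph of a proper interval graph. To our knowledge, the exact complexity has remained open on both interval and proper interval graphs. Our first result concerns the smaller class.

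**Theorem 1.** *Unless* FPT = W[1], *neither Partial Vertex Cover nor Sparsest Subgraph can be solved in polynomial time on proper interval graphs.*

The complexity of Max-Cut on interval graphs was left open in Johnson's column of 1985 [15]. Adhikary, Bose, Mukherjee and Roy [1] proved NP-completeness, and the number of interval lengths required was later reduced to four [9] and then to two [3]. Proper interval graphs are the case of a single length. Polynomial-time algorithms for this case were announced twice [6, 7], and both turned out to be incorrect [5, 17]. Kratochvíl, Masařík and Novotná [17] gave a subexponential algorithm, as well as an algorithm that is polynomial when the independence number is bounded. We show that the degree of the latter polynomial must grow.

**Theorem 2.** *Max-Cut on connected proper interval graphs is* W[1]*-hard when parameterised by the independence number. In particular, it cannot be solved in polynomial time unless* FPT = W[1].

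The same reductions give a quantitative bound under the Exponential Time Hypothesis (ETH).

**Theorem 3.** *There is a constant $c>0$ such that, assuming ETH, none of these three problems can be solved on $n$-vertex proper interval graphs in time $n^{O((\log n)^c)}$.*

Related constructions appear in the work of Dallard, Ganian, Hatzel, Krnc and Milanič [8] on graphs with at most two moplexes. They embed every cocomparability graph in such a graph by attaching cliques with nested neighbourhoods. They also prove Max-Cut hard on such graphs by padding cliques, so that the contribution of each padded clique to a cut is governed by the square of its imbalance. They record the proper interval case of Max-Cut as open without studying it, and they do not treat the problems of Theorem 1.

Proper interval graphs are exactly the graphs whose connected induced subgraphs all have at most two moplexes [4]. We use clique padding and nested neighbourhoods inside this hereditary class. The padding is arranged so that its role in an optimal solution is forced. Nested neighbourhoods then give each remaining vertex a prescribed weight, and a clique of weighted twins behaves like a numerical variable with an arbitrary convex cost. Section 3 proves that the resulting numerical problem is hard, by completing squares, and Section 4 constructs the padding.

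Three further ingredients come from earlier work. Our layouts are a form of the bubble model of Heggernes, Meister and Papadopoulos [13]. Large cliques with a forced position in a maximum cut also appear in [1]. Encoding a clique by choices of edges subject to equality tests is a standard method [11], used for Max-Cut parameterised by clique-width in [12].

## 2 Preliminaries

Graphs are finite and simple, and $[t]=\{1,\dots,t\}$. For a graph $G$, let $M_G$ be the adjacency matrix plus the identity matrix. For $S\subseteq V(G)$, let $e(S)$ be the number of edges with both ends in $S$. For a weight function $h$ we write $h(S)=\sum_{v\in S}h(v)$. Vector norms are Euclidean and matrix norms are spectral.

A *layout* of a graph assigns to each vertex an integer, its *column*, and a real number, its *time*. All times are distinct, and two vertices are adjacent exactly when

- they lie in the same column, or
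- they lie in consecutive columns, and the one in the higher-numbered column has the earlier time.

**Observation 4.** *A graph with a layout is a proper interval graph. Its independence number is at most the number of columns used.*

*Proof.* Rescale the times monotonically into $(0,1)$, and represent a vertex with column $j$ and time $\tau$ by $[j+\tau,j+\tau+1]$. Each column is a clique. ∎

We use two known lower bounds. Clique is W[1]-hard when parameterised by the size $k$ of the clique [10]. Under ETH, 3-Colouring of $\nu$-vertex graphs cannot be solved in time $2^{o(\nu)}$ [14].

From now on, $(H,k)$ is an instance of Clique with $V(H)=[n]$, $E(H)\neq\emptyset$ and $k\ge3$. A quantity is *moderate* if it is at most $2^{k^{O(1)}}n^{O(1)}$.

**Definition 5.** A *convex instance* consists of

1. a graph $U$ with $p$ vertices and a layout whose columns lie in $[L]$, where $L\le p$;
2. positive integers $A$ and $B$;
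3. for each $v\in V(U)$, a convex $A$-Lipschitz function $\varphi_v\colon[-B,B]\to\mathbb R$, given piecewise by rational polynomials of degree at most two, with rational breakpoints.

Its *value* is the minimum, over $\xi\in[-B,B]^{V(U)}$, of
$$\Phi(\xi)=\xi^\top M_U\,\xi+\sum_{v\in V(U)}\varphi_v(\xi_v).$$

The function $\Phi$ need not be convex, since $M_U$ may be indefinite.

## 3 Convex costs on proper interval graphs

Most of this section is devoted to the following statement.

**Proposition 6.** *In moderate time one can construct a convex instance and a rational number $\Theta$ such that $p\le k^{O(1)}$, the numbers $A$ and $B$ are moderate, and the value is at most $\Theta-\frac14$ if $H$ has a clique of size $k$, and at least $\Theta+\frac14$ otherwise.*

Let $r=\binom k2$, and identify $[r]$ with the set of two-element subsets of $[k]$. We call its elements *selectors*. An *option* is an ordered pair of adjacent vertices of $H$, and we number the options by $[N]$, where $N=2|E(H)|$. A selector that chooses an option assigns the two vertices, in order, to its smaller and its larger element.

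A *constraint* is a pair $c=\{i,i'\}$ of distinct selectors with a common element. Let $m\le r^2$ be the number of constraints. For $i\in c$, let $\alpha_{c,i}(u)\in[n]$ be the vertex that $i$ assigns to the common element when it chooses option $u$. Then $H$ has a clique of size $k$ if and only if there is $\mathbf u=(u_1,\dots,u_r)\in[N]^r$ for which the non-negative integer
$$\operatorname{err}(\mathbf u)=\sum_{c=\{i,i'\}}\bigl(\alpha_{c,i}(u_i)-\alpha_{c,i'}(u_{i'})\bigr)^2$$
is zero.

Each selector will be an induced path whose costs confine it to one of $N$ states. The paths communicate through a long sequence of cliques, called the lane.

### 3.1 The underlying graph

**Construction 7.** Put $K=4m+2r+1$ and $L=r(K+3)$. For $i\in[r]$, let
$$f_i=(i-1)(K+3)+2,\qquad l_i=f_i+K+1.$$
The graph $U$ is defined by the following layout.

- For $j\in[L]$ and $s\in[K]$, there is a vertex $z_{j,s}$ in column $j$ with time $s-\frac j{L+1}$. Write $Z_j=\{z_{j,1},\dots,z_{j,K}\}$, and call $Z=\bigcup_jZ_j$ the *lane*.
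- For $i\in[r]$ and $f_i\le j\le l_i$, there are vertices $a_j$ and $b_j$ in column $j$, with times $-3+\frac j{L+1}$ and $-2+\frac j{L+1}$.

Thus $z_{j,s}$ is adjacent to $z_{j+1,s'}$ exactly when $s'\le s$. The graph $U-Z$ is the disjoint union of the induced paths
$$P_i=a_{f_i}\,b_{f_i}\,a_{f_i+1}\,b_{f_i+1}\cdots a_{l_i}\,b_{l_i}.$$
The neighbourhood in the lane of both $a_j$ and $b_j$ is $Z_{j-1}\cup Z_j$. Let $\beta_j\in\mathbb R^Z$ be its characteristic vector. A vertex of $P_i$ other than its two ends is called *inner*.

Set $J_i=\{f_i+1,\dots,f_i+K\}$, $\mathcal J=\bigcup_iJ_i$ and $\mathcal E=\bigcup_i\{f_i,l_i\}$. Let $\Omega$ be the matrix with columns $\beta_j$ for $j\in\mathcal J$. For a parameter $\lambda\ge15K$, define
$$Q_0=M_{U[Z]}-\sum_{j\in\mathcal E}\beta_j\beta_j^\top,\qquad Q=\lambda I+Q_0,\qquad \Gamma=\Omega^\top Q^{-1}\Omega .$$
Bounding absolute row sums gives $\|Q_0\|\le7K$ and $\|\Omega\Omega^\top\|\le4K$. Consequently,
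$$Q\succeq8K\,I,\qquad 0\preceq\Gamma\preceq\tfrac12I,\qquad\|Q^{-1}\Omega\|\le1. \tag{1}$$

The costs will have the form
$$\varphi_v(t)=\begin{cases}\lambda t^2&\text{if }v\in Z,\\0&\text{if }v\text{ is an end of some }P_i,\\t^2+\psi_v(t)&\text{if }v\text{ is inner,}\end{cases}$$
with non-negative functions $\psi_v$ to be chosen in Section 3.3.

Given $\xi\in\mathbb R^{V(U)}$, let $\zeta$ be its restriction to $Z$. Consider the sums along the edges of the paths,
$$T_j=\xi_{a_j}+\xi_{b_j},\qquad d_j=\xi_{b_j}+\xi_{a_{j+1}}.$$
Let $T=(T_j)_{j\in\mathcal J}$, and let $d$ be the vector of all the $d_j$. Then $\eta=(T,d)$ lists the sums along the edges that join two inner vertices. Put
$$W(\eta)=T^\top(I-\Gamma)T+\|d\|^2 .$$
By (1), $W$ is a quadratic form with $\frac12\|\eta\|^2\le W(\eta)\le\|\eta\|^2$.

**Lemma 8.** *For every $\xi$,*
$$\Phi(\xi)=W(\eta)+\sum_{v\text{ inner}}\psi_v(\xi_v)+\sum_{j\in\mathcal E}(T_j+\beta_j^\top\zeta)^2+(\zeta+Q^{-1}\Omega T)^\top Q\,(\zeta+Q^{-1}\Omega T).$$
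*All terms on the right are non-negative.*

*Proof.* On a path $P$, the form defined by $M_P$ equals the sum of $(\xi_v+\xi_{v'})^2$ over the edges $vv'$, minus the sum of $\xi_v^2$ over the inner vertices. Hence
$$\Phi(\xi)=\sum_{j\in\mathcal J\cup\mathcal E}\bigl(T_j^2+2T_j\beta_j^\top\zeta\bigr)+\|d\|^2+\sum_{v\text{ inner}}\psi_v(\xi_v)+\zeta^\top(\lambda I+M_{U[Z]})\zeta .$$
Complete the square first in each $T_j$ with $j\in\mathcal E$, and then in $\zeta$. Non-negativity follows from (1). ∎

### 3.2 The lane carries many independent signals

By Lemma 8, different paths interact through the matrix $\Gamma$. Write $\Gamma^{ii'}$ for its submatrix with rows $J_i$ and columns $J_{i'}$.

**Lemma 9.** *In time $k^{O(1)}$ one can find an integer $\lambda$ with $15K\le\lambda\le k^{O(1)}$ such that $\Gamma^{ii'}$ has rank at least $4m+1$ for all $i\ne i'$.*

*Proof.* Since $\Gamma$ is symmetric, we may fix $i<i'$. Let $\Delta$ be the lower triangular $K\times K$ matrix with all entries on and below the diagonal equal to one. The matrix $Q_0$ is block tridiagonal with respect to $Z_1,\dots,Z_L$. Its block $\Delta_j$ with rows $Z_{j-1}$ and columns $Z_j$ equals $\Delta-\mathbf 1\mathbf 1^\top$ if $j\in\mathcal E$, and $\Delta$ otherwise.

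Let $j\in J_i$ and $j'\in J_{i'}$. Then $\beta_j^\top Q_0^{\,t}\beta_{j'}$ vanishes for $t<j'-j-1$. For $t=j'-j-1$ it equals $\mathbf 1^\top\Delta_{j+1}\cdots\Delta_{j'-1}\mathbf 1$. The expansion $Q^{-1}=\sum_{t\ge0}(-1)^t\lambda^{-t-1}Q_0^{\,t}$ therefore gives
$$\lim_{\lambda\to\infty}-(-\lambda)^{j'-j}\,\Gamma_{jj'}=\mathbf 1^\top\Delta^{l_i-1-j}\;\Lambda\;\Delta^{j'-1-f_{i'}}\mathbf 1, \tag{2}$$
where $\Lambda=\Delta_{l_i}\Delta_{l_i+1}\cdots\Delta_{f_{i'}}$.

At most $2r$ factors of $\Lambda$ are singular, and each has rank at least $K-1$. So $\Lambda$ has rank at least $K-2r=4m+1$.

The matrix $\Delta-I$ is nilpotent, and $(\Delta-I)^{K-1}\mathbf 1\ne0$. It follows that $\mathbf 1,\Delta\mathbf 1,\dots,\Delta^{K-1}\mathbf 1$ is a basis of $\mathbb R^K$. The same holds for $\Delta^\top$. Both exponents on the right of (2) range over $0,\dots,K-1$, so the limit matrix has the same rank as $\Lambda$.

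The factor $-(-\lambda)^{j'-j}$ merely rescales rows and columns. Hence some minor of $\Gamma^{ii'}$ of order $4m+1$ is not identically zero as a function of $\lambda$. The corresponding minor of $(\det Q)\Gamma^{ii'}$ is a polynomial in $\lambda$ of degree at most $K^2L$. Each pair $i,i'$ thus excludes at most $K^2L$ values, and it suffices to test the integers from $15K$ to $15K+r^2K^2L$. ∎

Fix this $\lambda$, and put $\kappa=(\det Q)^K$. This is a positive integer of magnitude at most $2^{k^{O(1)}}$. The next lemma provides a private channel for every constraint.

**Lemma 10.** *In time $2^{k^{O(1)}}$ one can compute, for each constraint $c$ and each $i\in c$, a rational vector $\gamma_{c,i}\in\mathbb R^{\mathcal J}$ supported on $J_i$, such that $\|\gamma_{c,i}\|\le K\kappa$ and, whenever $i\neq i'$,*
$$\gamma_{c,i}^\top\,\Gamma\,\gamma_{c',i'}=\begin{cases}1&\text{if }c=c',\\0&\text{otherwise.}\end{cases}$$

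*Proof.* The matrix $(\det Q)\Gamma^{ii'}$ has integer entries and norm at most $\det Q$. The product of the squares of its non-zero singular values is a positive integer. Therefore every non-zero singular value of $\Gamma^{ii'}$ is at least $1/\kappa$. By Lemma 9 there are at least $4m+1$ of them.

We treat the constraints one at a time. For $c=\{i,i'\}$, let $\Pi$ be the orthogonal projection of $\mathbb R^{J_i}$ onto the subspace of vectors $\gamma$ with $\gamma^\top\Gamma\gamma'=0$ for all previously chosen $\gamma'$. Define $\Pi'$ on $\mathbb R^{J_{i'}}$ in the same way.

Both subspaces have codimension at most $2m$. So $\Pi\Gamma^{ii'}\Pi'$ differs from $\Gamma^{ii'}$ by a matrix of rank at most $4m$, and its norm is at least the $(4m+1)$-th singular value of $\Gamma^{ii'}$. It therefore has an entry $\theta$, say in position $(j,j')$, with $|\theta|\ge1/(K\kappa)$. Take $\gamma_{c,i}$ to be column $j$ of $\Pi$, and $\gamma_{c,i'}$ to be column $j'$ of $\Pi'$ divided by $\theta$. These vectors have the required properties.

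Each of the $m$ rounds is rational linear algebra in dimension $k^{O(1)}$, and multiplies the bit length of the data by at most $k^{O(1)}$. The time bound follows. ∎

### 3.3 Confining each path to its options

Put
$$Y=(mnK\kappa)^2,\qquad\Theta=rY+\tfrac12,\qquad R=400p\,\Theta^2,$$
where $p=|V(U)|$. These numbers are moderate, and $R$ is an integer.

For a selector $i$ and an option $u$, let
$$t^{i,u}=\sum_{c\ni i}\alpha_{c,i}(u)\,\gamma_{c,i}.$$
Both $\|t^{i,u}\|^2$ and $\sum_{c\ni i}\alpha_{c,i}(u)^2$ are at most $Y$. Hence
$$Y-(t^{i,u})^\top(I-\Gamma)\,t^{i,u}+\sum_{c\ni i}\alpha_{c,i}(u)^2$$
lies in $[0,2Y]$. Choose a rational $\delta^{i,u}\ge0$ whose square exceeds this number by an amount in $[0,\frac1{4r}]$.

The *state* $u$ of $P_i$ is the unique assignment of values $\nu_v(u)$ to the inner vertices $v$ of $P_i$ such that

- $b_{f_i}$ has value $Ru$;
- $T_j=t^{i,u}_j$ for $j\in J_i$;
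- $d_{f_i}=\delta^{i,u}$, and $d_j=0$ for $j\in J_i$.

Let $\eta^{\mathbf u}$ be the vector $\eta$ obtained when every $P_i$ is in state $u_i$. By Lemma 10, the terms of $W(\eta^{\mathbf u})$ involving two different paths sum to $-2\sum_{c=\{i,i'\}}\alpha_{c,i}(u_i)\alpha_{c,i'}(u_{i'})$. Together with the choice of the $\delta^{i,u}$, this yields
$$rY+\operatorname{err}(\mathbf u)\le W(\eta^{\mathbf u})\le rY+\operatorname{err}(\mathbf u)+\tfrac14 . \tag{3}$$

All the prescribed edge sums have absolute value at most $2\Theta$. Therefore
$$|\nu_{b_j}(u)-Ru|\le\tfrac R{200},\qquad|\nu_{a_j}(u)+Ru|\le\tfrac R{200} \tag{4}$$
whenever the vertex in question is inner. We call $\nu_v(1),\dots,\nu_v(N)$ the *nodes* of $v$. They are at least $R/2$ apart.

For $t$ between consecutive nodes $\nu<\nu'$, define $\psi_v(t)=(t-\nu)(\nu'-t)$. Beyond the extreme nodes, let $\psi_v(t)$ be $R$ times the distance to the nearest node. Then $\psi_v$ vanishes at the nodes, and
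$$\psi_v(t)\ge\tfrac R4\min_u|t-\nu_v(u)|. \tag{5}$$
Between consecutive nodes $\nu<\nu'$, the function $\varphi_v(t)=t^2+\psi_v(t)$ is affine with slope $\nu+\nu'$. These slopes increase from left to right, and the slope also jumps upwards at the two extreme nodes. So $\varphi_v$ is convex.

Finally, set $B=R(N+2)$ and $A=2\lambda B$. All the functions $\varphi_v$ are $A$-Lipschitz on $[-B,B]$.

*Proof of Proposition 6.* The size and time bounds follow from the construction.

Suppose that $\operatorname{err}(\mathbf u)=0$. Put each $P_i$ in state $u_i$, and let $\zeta=-Q^{-1}\Omega T$. Choose the values at the ends of the paths so that $T_j=-\beta_j^\top\zeta$ for $j\in\mathcal E$. By (1), $\|\zeta\|\le\|T\|\le\Theta$, and so $|\beta_j^\top\zeta|\le R$. By (4), all coordinates lie in $[-B,B]$. Lemma 8 and (3) give $\Phi(\xi)=W(\eta^{\mathbf u})\le\Theta-\frac14$.

Conversely, suppose that $\Phi(\xi)<\Theta+\frac14$. By Lemma 8, $W(\eta)$ and every $\psi_v(\xi_v)$ are at most $2\Theta$. By (5), the value of each inner vertex $v$ is within
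$$\varepsilon=\frac{8\Theta}R=\frac1{50p\Theta}$$
of some node $\nu_v(u_v)$. If two adjacent inner vertices had $u_v\ne u_{v'}$, then (4) would give $|\xi_v+\xi_{v'}|>R/2$. This contradicts $\|\eta\|^2\le2W(\eta)\le4\Theta$. Hence all inner vertices of $P_i$ determine the same option $u_i$, and $\|\eta-\eta^{\mathbf u}\|\le2\varepsilon\sqrt p$.

Since $\sqrt W$ is a norm bounded by the Euclidean norm,
$$W(\eta^{\mathbf u})\le\bigl(\sqrt{W(\eta)}+2\varepsilon\sqrt p\bigr)^2\le W(\eta)+\tfrac14<rY+1 .$$
By (3), $\operatorname{err}(\mathbf u)=0$, so $H$ has a clique of size $k$. ∎

### 3.4 From convex costs to vertex weights

We no longer need the internal structure of the instance. Rename the vertices of $U$ as $1,\dots,p$ in order of increasing time, and let $j_i$ be the column of vertex $i$. Put $\rho=60p^2(A+B)$.

Let $U'$ be obtained from $U$ by replacing each vertex $i$ with a clique $V_i=\{v_{i,1},\dots,v_{i,2\rho B}\}$ of twins. We obtain a layout of $U'$ by placing $V_i$ in column $j_i$ and timing the cliques in the order $V_1,\dots,V_p$. The order within each clique is arbitrary. Write $n_0=|V(U')|$, and define
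$$\sigma(v_{i,t})=\rho^2\Bigl(\varphi_i\bigl(\tfrac t\rho-B\bigr)-\varphi_i\bigl(\tfrac{t-1}\rho-B\bigr)\Bigr).$$
Note that $|\sigma(v)|\le\rho A$.

A weight function $\omega$ on $V(U')$ is *admissible* if $|\omega(v)-\sigma(v)|\le2$ for every $v$. For $S\subseteq V(U')$, put $\xi(S)_i=|S\cap V_i|/\rho-B$ and
$$\Psi_\omega(S)=\rho^2\,\xi(S)^\top M_U\,\xi(S)+\omega(S).$$

**Lemma 11.** *If $\omega$ is admissible, then $H$ has a clique of size $k$ if and only if*
$$\min_S\Psi_\omega(S)<\rho^2\Bigl(\Theta-\sum_i\varphi_i(-B)\Bigr).$$

*Proof.* By convexity, $\sigma(v_{i,t})$ is non-decreasing in $t$. Among the sets with a given $\xi(S)=\xi$, the minimum of $\Psi_\sigma$ is therefore attained by taking an initial segment of each $V_i$. It equals $\rho^2(\Phi(\xi)-\sum_i\varphi_i(-B))$.

Replacing $\sigma$ by $\omega$ changes $\Psi/\rho^2$ by at most $4pB/\rho$. Restricting $\xi$ to multiples of $1/\rho$ increases the minimum of $\Phi$ by at most $p(2pB+A)/\rho$. The two errors sum to at most $\frac1{10}$, so Proposition 6 applies. ∎

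Set $F=\rho(A+pB)+2$. Both $F$ and $n_0$ are moderate.

## 4 Hardness results

It remains to realise admissible weights in an unweighted proper interval graph. We pad $U'$ with cliques, called *bags*, which are arranged in *tracks*. A track has one bag in each of a range of consecutive columns, and different tracks occupy disjoint periods of time.

A vertex timed outside the period of a track is adjacent to at most two of its bags, and to all vertices of those bags. Interleaving a bag with a clique $V_i$ in the preceding column creates nested neighbourhoods. This lets us prescribe the number of neighbours separately for every vertex of $V_i$.

### 4.1 Hardness of Partial Vertex Cover on proper interval graphs

> **Sparsest Subgraph**
> *Input:* A graph $G$ and integers $\ell$ and $b$.
> *Question:* Is there a set $S\subseteq V(G)$ with $|S|=\ell$ and $e(S)\le b$?

The set $V(G)\setminus S$ covers exactly $|E(G)|-e(S)$ edges. So this problem and Partial Vertex Cover are equivalent on every graph class.

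**Construction 12.** Let $h\colon V(U')\to\mathbb Z$ satisfy $|h|\le F$. Put $w=n_0+2F$ and $\mu=2pw-F$. The graph $G$ is obtained from $U'$ as follows.

- For $i\in[p]$ and $0\le j\le L+1$, add a bag $C_{i,j}$ of $w$ vertices in column $j$. The bags with first index $i$ form track $i$.
- Time the bags in order of increasing $i$, and within a track in order of increasing $j$.
- Time $V_i$ after all bags preceding $C_{i,j_i+1}$ and before all bags following it. Interleave the two cliques so that each $v\in V_i$ is preceded by exactly $w-F+h(v)$ vertices of $C_{i,j_i+1}$.

**Lemma 13.** *There is a constant $C$, computable in time polynomial in the size of $G$, such that*
$$\min_{S\subseteq V(G)}\bigl(e(S)-\mu|S|\bigr)=C+\min_{S\subseteq V(U')}\bigl(e(S)+h(S)\bigr).$$

*Proof.* There are no edges between distinct bags of one track. A vertex in a bag therefore has degree at most
$$(w-1)+2(p-1)w+n_0<\mu .$$
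Adding it to a set decreases $e(S)-\mu|S|$. So every minimiser on the left contains all bags.

A vertex $v\in V_i$ has exactly $2w$ neighbours in each track other than track $i$. In track $i$ it is adjacent to all of $C_{i,j_i}$ and to $w-F+h(v)$ vertices of $C_{i,j_i+1}$, and to nothing else. It thus has $\mu+h(v)$ neighbours in bags. The identity follows, with $C$ the value of $e(S)-\mu|S|$ on the union of the bags. ∎

**Theorem 1.** *Unless* FPT = W[1], *neither Partial Vertex Cover nor Sparsest Subgraph can be solved in polynomial time on proper interval graphs.*

*Proof.* For $v\in V_i$, let
$$h(v)=\Bigl\lfloor\frac{\sigma(v)+1}2\Bigr\rfloor-\rho B\,(M_U\mathbf 1)_i,\qquad\omega(v)=2\Bigl\lfloor\frac{\sigma(v)+1}2\Bigr\rfloor-1 .$$
Then $|h|\le F$, and $\omega$ is admissible.

For $S\subseteq V(U')$, let $s_i=|S\cap V_i|$. We have $2e(S)=s^\top M_Us-|S|$ and $\rho\,\xi(S)=s-\rho B\mathbf 1$. Hence
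$$2\bigl(e(S)+h(S)\bigr)=\Psi_\omega(S)-\rho^2B^2\,\mathbf 1^\top M_U\mathbf 1 .$$
Let $G$ be given by Construction 12. By Lemmas 11 and 13, comparing $\min_S(e(S)-\mu|S|)$ in $G$ with a computable threshold decides the instance $(H,k)$.

We now replace the price $\mu$ by a cardinality constraint. Let $n_1=|V(G)|$, and let $G^*$ be the disjoint union of $G$ and $n_1$ cliques of size $\mu+1$. This is again a proper interval graph. On each new clique, $e(S)-\mu|S|$ has minimum $-\binom{\mu+1}2$, attained both by $\mu$ and by $\mu+1$ vertices.

Take a minimiser in $G$, of size $n_2$ say. Add $\mu$ vertices from each of $n_2$ new cliques, and all vertices of the other new cliques. The result is a minimiser in $G^*$ of size exactly $\ell=n_1(\mu+1)$. Therefore
$$\min_{S\subseteq V(G^*),\ |S|=\ell}e(S)=\mu\ell-n_1\binom{\mu+1}2+\min_{S\subseteq V(G)}\bigl(e(S)-\mu|S|\bigr).$$

This reduces Clique to Sparsest Subgraph on proper interval graphs in moderate time. A polynomial-time algorithm for the latter would place Clique in FPT. ∎

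### 4.2 Hardness of Max-Cut on proper interval graphs

> **Max-Cut**
> *Input:* A graph $G$ and an integer $b$.
> *Question:* Can $V(G)$ be partitioned into two sets with at least $b$ edges between them?

We encode a partition by a vector $x\in\{-1,1\}^{V(G)}$, and call $x^\top M_Gx$ its *energy*. The energy equals $|V(G)|+2|E(G)|$ minus four times the number of cut edges. So maximum cuts are the vectors of minimum energy.

Here degrees alone do not force the behaviour of the bags. We use tracks of rapidly increasing size instead.

**Construction 14.** Let $h\colon V(U')\to\mathbb Z$ satisfy $|h|\le F$. Put $w_0=n_0+F$, and $w_g=10^6p^2w_{g-1}$ for $g\in[2p]$. The graph $G$ is obtained from $U'$ as follows.

- For $g\in[2p]$ and $-2g\le j\le L+2$, add a bag $C_{g,j}$ in column $j$. The bags with first index $g$ form track $g$.
- The first and last bags of track $g$ have $w_g$ vertices. For $i\in[p]$, the other bags have the sizes
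$$|C_{2i-1,j}|=\begin{cases}2w_{2i-1}-F&\text{if }j=j_i+1,\\2w_{2i-1}&\text{otherwise,}\end{cases}\qquad|C_{2i,j}|=\begin{cases}2w_{2i}&\text{if }j=j_i+1,\\2w_{2i}-F&\text{otherwise.}\end{cases}$$
- Time the bags in order of increasing $g$, and within a track in order of *decreasing* $j$.
- Time $V_i$ after all bags preceding $C_{2i,j_i+1}$ and before all bags following it. Interleave the two cliques so that each $v\in V_i$ is preceded by exactly $F-(-1)^{j_i}h(v)$ vertices of $C_{2i,j_i+1}$.

Consecutive bags of a track are now completely joined. Track $2p$ meets every column that is used, so $G$ is connected. There are at most $8p$ such columns. In particular, track $g$ has at most $8p$ bags and at most $16pw_g$ vertices.

A vertex $v$ of a bag in column $j$ is *aligned* if $x_v=(-1)^j$.

**Lemma 15.** *If all vertices in bags are aligned, then for each $v\in V(U')$ the values of its neighbours in bags sum to $h(v)$.*

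*Proof.* Let $v\in V_i$ and $i'\ne i$. The neighbours of $v$ in tracks $2i'-1$ and $2i'$ are their bags in two consecutive columns between $0$ and $L+1$. The two columns are the same for both tracks. Since $|C_{2i'-1,j}|+|C_{2i',j}|$ is constant for $0\le j\le L+1$, these contributions cancel.

In track $2i-1$, the vertex $v$ is adjacent to the bags in columns $j_i$ and $j_i+1$. They contribute $(-1)^{j_i}F$.

In track $2i$, the bags in columns $j_i-1$ and $j_i$ cancel. The neighbours in column $j_i+1$ contribute $-(-1)^{j_i}F+h(v)$. ∎

**Lemma 16.** *Let $x$ have minimum energy. After replacing $x$ by $-x$ if necessary, all vertices in bags are aligned.*

*Proof.* For a vertex $v$ of a bag in column $j$, call $(-1)^j\sum_{u\in N(v)}x_u$ its *pressure*. Aligning a non-aligned vertex changes the energy by four times its pressure. So every vertex with negative pressure is aligned.

Choose the sign of $x$ so that at least half of the last bag of track $2p$ is aligned. We proceed by downward induction on $g$, assuming that all tracks with larger index are aligned. Write $w=w_g$ and $\varepsilon=w/(20000p)$.

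Let $v\in C_{g,j}$. A track $g'>g$ contributes $|C_{g',j}|-|C_{g',j-1}|$ to the pressure of $v$. This is at most $F$ if $j\le L+1$, and at most $F-w_{g'}$ if $j=L+2$. The graph $U'$ and the tracks with smaller index have at most $n_0+32pw_{g-1}$ vertices in total. The pressure on $v$ from outside track $g$ is therefore at most
$$n_0+32pw_{g-1}+2pF\le34pw_{g-1}\le\varepsilon . \tag{6}$$

If $g<2p$ and $v$ lies in the last bag, this outside pressure is even at most $\varepsilon-w_{g+1}$. The pressure from inside the track is at most $3w$, so $v$ is aligned. Thus, for every $g$, at least half of the last bag of track $g$ is aligned.

List the bags of track $g$ by increasing column, with indices $0,\dots,t+1$. Let $y_a$ be the number of aligned vertices in bag $a$ minus the number of non-aligned ones. Then $|y_0|\le w$, $0\le y_{t+1}\le w$, and $|y_a|\le2w$ for all other $a$.

The energy of the subgraph induced by the track is $\sum_ay_a^2-2\sum_ay_ay_{a+1}$. Up to an additive constant, this equals
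$$D(y)=\sum_{a=1}^{t-1}(y_a-y_{a+1})^2+\sum_{a=2}^{t-1}(4w^2-y_a^2)+\theta(y_0,y_1)+\theta(y_{t+1},y_t),$$
where
$$\theta(s,s')=s^2-2ss'+3w^2=(w-|s|)(3w-|s|)+2(2w|s|-ss').$$
Every summand of $D(y)$ is non-negative, and so are both terms in the last expression.

If the whole track is aligned, then $D\le40pwF\le40pw\varepsilon$. By (6), aligning the whole track increases the remaining part of the energy by at most $4\varepsilon\cdot16pw$. The minimality of $x$ gives
$$D(y)\le104\,pw\varepsilon<w^2/100 .$$

Each summand of $D(y)$ is therefore less than $w^2/100$. The bound $\theta(s,s')<w^2/100$ implies $|s|\ge0.99w$ and $s'\operatorname{sgn}(s)\ge1.99w$. The other summands give $|y_a|\ge1.99w$ for $2\le a\le t-1$, and $|y_a-y_{a+1}|\le w/10$ for $1\le a\le t-1$. Since $y_{t+1}\ge0$, all the $y_a$ are positive. Hence
$$y_0,\,y_{t+1}\ge0.99w,\qquad y_1,\dots,y_t\ge1.99w .$$

Suppose that bag $a$ contains a non-aligned vertex. Its pressure from inside the track is $y_a+1-y_{a-1}-y_{a+1}$, where missing terms are read as zero. This is at most $1-0.98w$. By (6) its total pressure is negative, a contradiction. ∎

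**Theorem 2.** *Max-Cut on connected proper interval graphs is* W[1]*-hard when parameterised by the independence number. In particular, it cannot be solved in polynomial time unless* FPT = W[1].

*Proof.* Let $h(v)=\lfloor\sigma(v)\rfloor$. This function is admissible, and $|h|\le F$. Let $G$ be given by Construction 14. It is a connected proper interval graph with independence number at most $8p\le k^{O(1)}$. It has $p^{O(p)}(n_0+F)$ vertices, which is a moderate number.

By Lemma 16, the minimum energy is attained with all bags aligned. For such a vector $x$, let $S=\{v\in V(U'):x_v=1\}$. The values on $V_i$ sum to $2\rho\,\xi(S)_i$. Let $C$ be the energy of the subgraph induced by the aligned bags. Lemma 15 gives
$$x^\top M_Gx=C+4\rho^2\,\xi(S)^\top M_U\,\xi(S)+2\sum_{v\in V(U')}h(v)x_v=C-2h(V(U'))+4\Psi_h(S).$$
Every subset $S$ of $V(U')$ arises in this way. By Lemma 11, $H$ has a clique of size $k$ if and only if the maximum cut of $G$ reaches a computable threshold. The reduction takes moderate time, so it is a parameterised reduction. ∎

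### 4.3 A lower bound under ETH

**Theorem 3.** *There is a constant $c>0$ such that, assuming ETH, none of these three problems can be solved on $n$-vertex proper interval graphs in time $n^{O((\log n)^c)}$.*

*Proof.* Choose an integer $a\ge1$ such that both reductions run in time $O(2^{k^a}|V(H)|^a)$, and let $c=1/(2a)$.

Given a graph with $\nu$ vertices, partition its vertex set into $k=\lceil\nu^{1/(a+1)}\rceil$ parts of nearly equal size. Let $H$ have one vertex for each proper 3-colouring of each part. Join two such colourings if they belong to different parts and their union is proper. Then $H$ has a clique of size $k$ exactly when the given graph is 3-colourable.

Since $|V(H)|\le k\,3^{\lceil\nu/k\rceil}$, either reduction takes time $2^{O(\nu^{a/(a+1)})}$, which also bounds the size of its output. An algorithm with the stated running time would therefore solve 3-Colouring in time
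$$2^{O\left(\nu^{(a+1/2)/(a+1)}\right)}=2^{o(\nu)},$$
contradicting ETH. ∎

A maximum bisection of two disjoint copies of $G$ has twice the size of a maximum cut of $G$. Also, every proper interval graph is a proper circular-arc graph. We obtain the following consequence.

**Corollary 17.** *Unless* FPT = W[1], *neither Max-Bisection on proper interval graphs nor Max-Cut on proper circular-arc graphs can be solved in polynomial time.*

## 5 Concluding remarks

Under standard assumptions, our results rule out polynomial-time algorithms for Partial Vertex Cover and Max-Cut on proper interval graphs. They do not establish NP-hardness, because the reductions take time exponential in a power of $k$. This growth has two sources. Signals decay as they travel along the lane, which makes the vectors of Lemma 10 large. For Max-Cut, the tracks must also increase geometrically in size.

We have not tried to optimise the constant in Theorem 3, and it would be interesting to determine the best possible exponent. Proposition 6 may also apply to other problems with a quadratic objective. Our padding, however, relies on edges being penalised, so it does not apply as it stands to Densest Subgraph or Min-Bisection on proper interval graphs.

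## References

1. R. Adhikary, K. Bose, S. Mukherjee and B. Roy. Complexity of maximum cut on interval graphs. *Proc. SoCG*, 2021.
2. N. Apollonio and B. Simeone. The maximum vertex coverage problem on bipartite graphs. *Discrete Appl. Math.* 165, 2014.
3. A. Barsukov and B. Roy. Maximum cut on interval graphs of interval count two is NP-complete. arXiv:2203.06630.
4. A. Berry and J.-P. Bordat. Asteroidal triples of moplexes. *Discrete Appl. Math.* 111, 2001.
5. H. L. Bodlaender, C. M. H. de Figueiredo, M. Gutierrez, T. Kloks and R. Niedermeier. Simple max-cut for split-indifference graphs and graphs with few $P_4$'s. *Proc. WEA*, 2004.
6. H. L. Bodlaender, T. Kloks and R. Niedermeier. Simple max-cut for unit interval graphs and graphs with few $P_4$s. *Electron. Notes Discrete Math.* 3, 1999.
7. A. Boyacı, T. Ekim and M. Shalom. A polynomial-time algorithm for the maximum cardinality cut problem in proper interval graphs. *Inform. Process. Lett.* 121, 2017.
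8. C. Dallard, R. Ganian, M. Hatzel, M. Krnc and M. Milanič. Graphs with at most two moplexes. arXiv:2106.10049.
9. C. M. H. de Figueiredo, A. A. de Melo, F. S. Oliveira and A. Silva. Maximum cut on interval graphs of interval count four is NP-complete. *Proc. MFCS*, 2021.
10. R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoret. Comput. Sci.* 141, 1995.
11. M. R. Fellows, D. Hermelin, F. Rosamond and S. Vialette. On the parameterized complexity of multiple-interval graph problems. *Theoret. Comput. Sci.* 410, 2009.
12. F. V. Fomin, P. A. Golovach, D. Lokshtanov and S. Saurabh. Almost optimal lower bounds for problems parameterized by clique-width. *SIAM J. Comput.* 43, 2014.
13. P. Heggernes, D. Meister and C. Papadopoulos. A new representation of proper interval graphs with an application to clique-width. *Electron. Notes Discrete Math.* 32, 2009.
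14. R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? *J. Comput. System Sci.* 63, 2001.
15. D. S. Johnson. The NP-completeness column: an ongoing guide. *J. Algorithms* 6, 1985.
16. G. Joret and A. Vetta. Reducing the rank of a matroid. *Discrete Math. Theor. Comput. Sci.* 17, 2015.
17. J. Kratochvíl, T. Masařík and J. Novotná. U-bubble model for mixed unit interval graphs and its applications: the MaxCut problem revisited. *Algorithmica* 83, 2021.
18. R. Watrigant, M. Bougeret and R. Giroudeau. Approximating the sparsest $k$-subgraph in chordal graphs. *Theory Comput. Syst.* 58, 2016.
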